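\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Gg}{G_{\rm geom}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{The classification of exceptional bent monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bent functions $\Tr_n(ax^d)$ on $\Ff_{p^n}$, for every prime $p$
including $2$. If $p\nmid d$ and $p^n>(d-1)^6$, we show that such a
function is quadratic, a Coulter--Matthews function or a Kasami function.
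This determines the exponents that give bent functions over infinitely
many fields. We also rule out exponents that are congruent to a negative
fraction of small height, or to a positive non-integral fraction of small
height at least $24$. Finally, we prove that the Helleseth--Kholosha
functions are the only bent monomials obtained by twisting the norm form
by a character of the unit circle of small order. The proofs use a fourth
moment, a theorem of Katz and Tiep, Stickelberger's theorem, and a $p$-ary
weight inequality.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

Let $p$ be a prime, $q=p^n$ and $\omega=e^{2\pi i/p}$, and let
$\Tr_n:\Ff_q\to\Ff_p$ be the trace. A function $f:\Ff_q\to\Ff_p$ has the
{\it Walsh coefficients}
\[
S_f(b)=\sum_{x\in\Ff_q}\omega^{f(x)-\Tr_n(bx)},\qquad b\in\Ff_q .
\]
It is {\it bent} if $|S_f(b)|^2=q$ for every $b$. Equivalently,
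$x\mapsto f(x+v)-f(x)$ takes all values equally often for each $v\neq0$.
A bent function is {\it weakly regular} if the quotient of any two of its
Walsh coefficients is a power of $\omega$.

Few exponents $d\geq1$ are known for which a monomial $\Tr_n(ax^d)$ can be
bent. For odd $p$ they were tabulated by Helleseth and Kholosha \cite{hk}.
Besides the quadratic exponents $p^k+1$, the infinite families are all
ternary: exponents of Dillon type, the Coulter--Matthews exponents
$(3^k+1)/2$ with $\gcd(k,2n)=1$ \cite{cm}, and the Helleseth--Kholosha
exponents $(3^n-1)/4+3^{n/2}+1$. Helleseth, Hollmann, Kholosha, Wang and
Xiang \cite{hhkwx} proved that the last two families give weakly regular
bent functions. For $p=2$, the known families include the Kasami exponents
$4^k-2^k+1$ with $n$ even and $\gcd(k,n)=1$ \cite{dd,ll}. The main open
question about these lists is whether they are complete.

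Converse results are known under the stronger assumption that $x^d$ is
{\it planar}, which means that $\Tr_n(ax^d)$ is bent for all $a\neq0$.
Leducq \cite{leducq} and Zieve \cite{zieve} classified the planar monomials
whose exponent is small compared with $q$, and Beierle and Beyne \cite{bb}
classified them for $p>5$ and $n$ a power of $2$. Hernando and McGuire
\cite{hm} had earlier classified the monomials that are APN over infinitely
many binary fields. These results use all the components of $x^d$ at once.
We assume only that one component is bent. This matters for even $n$: the
Kasami and Helleseth--Kholosha monomials, for example, are not planar.

\begin{teor}\label{main}
Let $A\neq0$ and $B\geq1$ be coprime integers with $p\nmid AB$, and put
$H=\max(|A|,B)$. Assume that $B=1$, or $A<0$, or $H\geq24$. Let
$q>(3H)^{10}$, and let $d\geq1$ satisfy $Bd\equiv A\pmod{q-1}$. If
$\Tr_n(ax^d)$ is bent for some $a\in\Ff_q$, then $B=1$ and one of the
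following holds.
\begin{enumerate}
\item[(i)] $A=p^k+1$ for some $k\geq0$.
\item[(ii)] $p=3$ and $A=(3^k+1)/2$, with $\gcd(k,2n)=1$.
\item[(iii)] $p=2$ and $A=4^k-2^k+1$, with $n$ even and $\gcd(k,n)=1$.
\end{enumerate}
If $B=1$ and $A>0$, it is enough to assume $q>(A-1)^6$.
\end{teor}

The assumption $p\nmid AB$ is harmless, since $d$ may be multiplied by a
power of $p$. Call an exponent $d$ prime to $p$ {\it exceptional} if, for
infinitely many $n$, some function $\Tr_n(ax^d)$ is bent. Theorem~\ref{main}
and the known constructions give the following.

\begin{cor}\label{exc}
The exceptional exponents are the numbers $p^k+1$ prime to $p$, the numbers
$(3^k+1)/2$ with $k$ odd if $p=3$, and the numbers $4^k-2^k+1$ with $k$ odd
if $p=2$.
\end{cor}

Together with \cite{hhkwx}, the theorem also shows that for odd $p$ every
bent monomial in its range is weakly regular.

The Helleseth--Kholosha exponents grow with $q$ and are not covered by
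Theorem~\ref{main}. They arise from the norm form $x^{Q+1}$ on $\Ff_{Q^2}$
by twisting with a character of order $4$ of the unit circle. Our second
result shows that no other twist of small order is bent, and that the
coefficient used in \cite{hhkwx} is essentially the only one possible.

\begin{teor}\label{second}
Let $p$ be odd, $n=2k$ and $Q=p^k$. Let $d=Q+1+s(Q-1)$ with $s\geq0$, and
put $e=(Q+1)/\gcd(s,Q+1)$. Assume that $e>1$ and
$k>30\lceil\log_pe\rceil+6$. Then $\Tr_n(ax^d)$ is bent if and only if
$p=3$, $e=4$ and $a^{Q-1}$ has order $4$.
\end{teor}

These results fall short of a classification of all bent monomials. They
say nothing about a general exponent of size comparable with $q$, and
Theorem~\ref{main} leaves aside the finitely many positive non-integral
fractions with $H\leq23$.

For Theorem~\ref{main} we show that bentness over one large field forces a
certain monodromy group to be finite. Katz and Tiep \cite{kt} determined
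when this happens, using the classification of finite simple groups. In each
remaining case we then exhibit a Walsh coefficient of the wrong size. The
proof of Theorem~\ref{second} is elementary. Like the arguments of
\cite{bb,hhkwx,ll}, it rests on Stickelberger's theorem. Two lemmas of a
more technical kind are deferred to Sections~\ref{moment} and~\ref{weights}.

\section{Gauss sums, Stickelberger's theorem, and the theorem of Katz and
Tiep}

For a finite field $F$ of characteristic $p$, put
$\psi_F(x)=\omega^{\Tr_{F/\Ff_p}(x)}$. For a character $X$ of $F^*$, let
$g_F(X)=\sum_{x\in F^*}X(x)\psi_F(x)$. Fix a prime $\mathfrak P$ of
$\Zz[\xi_{q-1},\omega]$ above $p$, where $\xi_{q-1}$ is a primitive
$(q-1)$th root of unity. Let $\nu$ be its valuation, so that $\nu(p)=p-1$,
and let $T$ be the corresponding Teichm\"uller character of $\Ff_q^*$. We
write $w(J)$ for the sum of the $p$-ary digits of an integer $J\geq0$.

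\begin{teor}[Stickelberger; see \cite{bew}]\label{stick}
If $F\subseteq\Ff_q$ and $0<J<|F|-1$, then $\nu(g_F(T^{-J}))=w(J)$.
\end{teor}

\begin{lem}\label{easy}
Suppose that $f(x)=\Tr_n(ax^d)$ is bent. Then $\nu(S_f(b))=(p-1)n/2$ for all
$b$, and $\gcd(d,q-1)>1$. If $p$ is odd, then $d$ is even.
\end{lem}

\begin{proof}
The first claim holds because the prime of $\Zz[\omega]$ above $p$ is fixed
by complex conjugation. If $\gcd(d,q-1)=1$, then $S_f(0)=0$. If $p$ and $d$
are odd, then $f(x+1)-f(x-1)$ is an even function of $x$. It therefore takes
every value other than $2f(1)$ an even number of times, whereas $q/p$ is
odd.
\end{proof}

Now let $A,B$ be coprime, with $A\neq0$, $B\geq1$, $A\neq B$ and
$p\nmid AB$. Let $a\in\Ff_q^*$. For a finite extension $F$ of $\Ff_q$ and
$b\in F$, put
\[
W_F(b)=\sum_z\psi_F(az^A-bz^B).
\]
Here $z$ runs over $F$ if $A>0$, and over $F^*$ if $A<0$. If
$Bd\equiv A\pmod{q-1}$, then $\gcd(B,q-1)=1$. Substituting $x=z^B$ gives,
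for $f(x)=\Tr_n(ax^d)$,
\begin{equation}\label{SW}
S_f(b)=W_{\Ff_q}(b)\ \text{ if }A>0,\qquad
S_f(b)=1+W_{\Ff_q}(b)\ \text{ if }A<0 .
\end{equation}

The numbers $-W_F(b)/\sqrt{|F|}$, $b\neq0$, are the Frobenius traces of an
$\ell$-adic sheaf $\cG$ that is lisse on $\mathbb G_m$. It is the Fourier
transform of the direct image of $\mathcal L_{\psi(az^A)}$ under
$z\mapsto z^B$. That direct image is geometrically irreducible, because
$\gcd(A,B)=1$. The theory of the Fourier transform \cite{laumon} now gives
the following facts.
\begin{itemize}
\item $\cG$ is geometrically irreducible and pure of weight $0$.
\item Its rank is $H-1$ if $A>0$, and $|A|+B$ if $A<0$.
\item It is tame at one of the points $0,\infty$, and its slopes at the
other are at most $H$.
\item If $B=1$ and $A>0$, it is lisse on $\mathbb A^1$ with all slopes at
$\infty$ equal to $A/(A-1)$.
\end{itemize}
We denote its geometric monodromy group by $\Gg$.

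We need the following part of \cite[Theorems 10.2.6 and 10.3.13]{kt}. The
case $h=1$ is also recalled in \cite[Theorem 1]{gr}.

\begin{teor}[Katz and Tiep]\label{kt}
Let $H>h\geq1$ be coprime integers prime to $p$, with $H\geq3$. Assume that
$h=1$ or $H\geq24$. Let $G$ be the geometric monodromy group of the lisse
sheaf on $\mathbb A^1$ with traces $-\sum_z\psi_F(z^H+tz^h)$. If $G$ is
finite, then one of the following holds, where $u>1$ is a power of $p$.
\begin{enumerate}
\item[(a)] $h=1$, and either $H=u+1$, or $p=5$ and $H=7$.
\item[(b)] $p$ is odd, $H=(u^M+1)/2$ and $h=(u^m+1)/2$, with $M>m\geq0$
coprime. Here $G$ is the image of $\Sp_{2M}(u)$ in a Weil representation.
\item[(c)] $H=(u^M+1)/(u+1)$ and $h=(u^m+1)/(u+1)$, with $M>m\geq1$ odd and
coprime. Here $G$ is the image of $\SU_M(u)$ in a Weil representation.
\item[(d)] $p=2$, $H=u^M+1$ and $h=u^m+1$, with $M>m\geq1$.
\end{enumerate}
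\end{teor}

Suppose that $A>0$, and put $h=\min(A,B)$. Then $G$ is a subgroup of finite
index in $\Gg$. Indeed, for $A>B$ the two sheaves differ geometrically by a
scaling of the parameter. For $A<B$, put $b=\beta^{-B}$ and replace $z$ by
$\beta z$. This identifies a Kummer pullback of $\cG$ with a Kummer pullback
of the sheaf in Theorem~\ref{kt}. The second pullback still has group $G$,
since the covering is totally ramified at $t=0$, where that sheaf is lisse.

\section{Proofs of the main results}

The following lemma is proved in Section~\ref{moment}.

\begin{lem}\label{fourth}
Suppose that $Bd\equiv A\pmod{q-1}$ and that $\Tr_n(ax^d)$ is bent. Assume
that $q>(3H)^{10}$, or that $B=1$, $A>0$ and $q>(A-1)^6$. Then $\Gg$ is
finite, and there is an integer $m_0\geq1$ such that
\begin{equation}\label{flat}
|W_F(b)|^2=|F|\qquad\text{for all }b\in F^*
\end{equation}
whenever $[F:\Ff_q]\equiv1\pmod{m_0}$.
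\end{lem}

To treat cases (b) and (c) of Theorem~\ref{kt}, we express $W_F(b)$ through
quadratic forms. Assume that we are in case (b), or in case (c) with $p=2$.
Put $\kappa=2$ and $\kappa=u+1$ respectively, and write
\[
\kappa A=u^\alpha+1,\qquad \kappa B=u^\beta+1,\qquad M=\max(\alpha,\beta).
\]
For $b\neq0$, let $K_b$ be the set of roots, in an algebraic closure, of
\[
L_b(y)=ay^{u^\alpha}+(ay)^{u^{-\alpha}}-by^{u^\beta}-(by)^{u^{-\beta}} .
\]
It is an $\Ff_u$-space of dimension $2M$. As in \cite{gv}, it carries a
natural alternating form. Put
\[
\Phi(y,y')=\sum_{i<\alpha}\bigl(y(ay')^{u^{-\alpha}}
-y'(ay)^{u^{-\alpha}}\bigr)^{u^i}
-\sum_{i<\beta}\bigl(y(by')^{u^{-\beta}}-y'(by)^{u^{-\beta}}\bigr)^{u^i},
\]
where the sums start at $i=0$. Then $\Phi^u-\Phi=y'L_b(y)-yL_b(y')$, so
$\Phi$ takes values in $\Ff_u$ on $K_b\times K_b$. For $y\neq0$,
$\Phi(y,y')$ is a nonzero polynomial in $y'^{\,u^{-M}}$ of degree at most
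$u^{2M-1}$. Hence $\Phi$ is nondegenerate on $K_b$.

In case (c), $\alpha$ and $\beta$ are odd. So $K_b$ is an $\Ff_{u^2}$-space
of dimension $M$, and $\Phi(\lambda y,y')=\Phi(y,\lambda^uy')$ for
$\lambda\in\Ff_{u^2}$. Therefore $\Phi$ is the trace of a unique
nondegenerate Hermitian form. In both cases the Galois group acts on $K_b$ by
semilinear isometries. Let $\Gamma$ be the geometric Galois group of $K_b$,
with $b$ an indeterminate. It is a subgroup of $\Sp_{2M}(u)$ in case (b) and
of $\GU_M(u)$ in case (c).

Let $b\in F^*$, and let $c$ run over representatives of $F^*/F^{*\kappa}$.
The substitution $z=cy^\kappa$ gives
\begin{equation}\label{split}
W_F(b)=\frac1{[F^*:F^{*\kappa}]}\sum_cG_c,\qquad
G_c=\sum_{y\in F}\psi_F\bigl(ac^Ay^{u^\alpha+1}-bc^By^{u^\beta+1}\bigr).
\end{equation}
Choose $\gamma$ with $\gamma^\kappa=c$, and put $\zeta_c=\gamma^{|F|-1}$, a
$\kappa$th root of unity. Multiplication by $\gamma$ identifies the radical
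of the quadratic form in $G_c$ with
\[
R_c=\{v\in K_b: v^{|F|}=\zeta_cv\}.
\]
In case (b) we thus have
\begin{equation}\label{gaussodd}
|G_c|^2=|F|\,|R_c| .
\end{equation}
In case (c), suppose that $F\cap\Ff_{u^2}$ is not contained in $\Ff_u$, and
write it as $\Ff_{r^2}$. Then the form in $G_c$ is the trace of a Hermitian
form over $\Ff_{r^2}$. With $|F|=r^{2N}$ and $|R_c|=r^{2j_c}$, this gives
\begin{equation}\label{gausseven}
G_c=(-r)^{N+j_c}.
\end{equation}

A comparison of the following kind, for one symplectic family, also appears
in \cite[Lemma 3.1]{ht}.

\begin{lem}\label{big}
Suppose that $\Gg$ is finite, and that $H\neq2$ in case {\rm(b)} and
$H\neq3$ in case {\rm(c)}. Then $\Gamma=\Sp_{2M}(u)$ in case {\rm(b)}, and
$\Gamma\supseteq\SU_M(u)$ in case {\rm(c)}.
\end{lem}

\begin{proof}
Let $F\supseteq\Ff_{u^2}$, and suppose that the Frobenius at $b\in F^*$ acts
trivially on $K_b$. Then $|G_1|=u^M\sqrt{|F|}$, and $|G_c|=\sqrt{|F|}$ for
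the other $\kappa-1$ classes $c$. Since $u^M+1=\kappa H$, equation
(\ref{split}) gives $|W_F(b)|\geq(H-1)\sqrt{|F|}$. The rank of $\cG$ is
$H-1$, so this Frobenius acts on $\cG$ as a scalar.

By Chebotarev's theorem, the image of $\Gg$ in the projective linear group
is therefore a quotient of $\Gamma$. It contains ${\rm PSp}_{2M}(u)$ or
${\rm PSU}_M(u)$, by Theorem~\ref{kt}. The excluded values of $H$ are the
cases $\Sp_2(3)$ and $\SU_3(2)$, so this group is simple. The last term of
the derived series of $\Gamma$ thus lies in the quasisimple group
$\Sp_{2M}(u)$ or $\SU_M(u)$ and maps onto its simple quotient. Hence it is
the whole quasisimple group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly $a\neq0$, and $A\neq1$ by Lemma~\ref{easy}. In particular $A\neq B$,
and Lemma~\ref{fourth} applies.

If $A<0$, then $W_{\Ff_q}(b)\equiv q-1\pmod{1-\omega}$. This contradicts
(\ref{flat}) for $F=\Ff_q$. So $A\geq2$. If $B=1$ and $A=p^k+1$ with
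$k\geq0$, we are in (i). We exclude this from now on. Then $H\geq3$, and
Theorem~\ref{kt} applies with $h=\min(A,B)$.

If $p$ is odd, then $A$ is even by Lemma~\ref{easy}. This rules out what is
left of case (a), and also case (c) for odd $p$, in which $H$ and $h$ are
both odd. Three cases remain.

\medskip
\noindent{\it Case} (d). Write $A=u^\alpha+1$ and $B=u^\beta+1$. The sum
$W_{\Ff_q}(b)$ belongs to a quadratic form, whose polar form must be
nondegenerate for every $b\in\Ff_q$. Its radical consists of the roots of
$L_b$ in $\Ff_q$. For $z\neq0$ and $v=bz^B$ we have
\[
zL_b(z)=az^A+(az^A)^{u^{-\alpha}}+v+v^{u^{-\beta}} .
\]
The image of $v\mapsto v+v^{u^{-\beta}}$ has codimension
$\delta\leq\log_2B<n/2$ over $\Ff_2$. The condition that
$az^A+(az^A)^{u^{-\alpha}}$ lie in this image amounts to $\delta$ equations
of degree at most $2$ in $n$ variables. By the Chevalley--Warning theorem it
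has a solution $z\neq0$. Then $L_b(z)=0$ for a suitable $b$, a
contradiction.

\medskip
In the other two cases, let $\varphi$ be the automorphism $x\mapsto x^q$ of
$\Ff_{u^2}$. Take $F$ large, with $[F:\Ff_q]$ congruent to $1$ modulo a
sufficiently divisible integer. Then (\ref{flat}) holds, and $x\mapsto x^{|F|}$
induces $\varphi$. By Chebotarev's theorem, every element $g$ of a certain
coset of $\Gamma$, consisting of $\varphi$-semilinear isometries, is the
Frobenius at some $b\in F^*$.

\medskip
\noindent{\it Case} (b). Let $r=|\Ff_u\cap\Ff_q|$. By Lemma~\ref{big}, we
may take for $g$ the map that applies $\varphi$ to the coordinates in a
symplectic basis. Then $|R_1|=r^{2M}$. Let $c$ be a nonsquare. If
$R_c\neq0$, then (\ref{gaussodd}) shows that $G_1/\sqrt{|F|}$ and
$G_c/\sqrt{|F|}$ both have positive valuation above $p$. The same then holds
for $W_F(b)/\sqrt{|F|}$ and its complex conjugate, against (\ref{flat}). So
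$|G_c|=\sqrt{|F|}$, and (\ref{split}) gives $r^M-1\leq2$. Hence $M=1$ and
$r=3$. Thus $B=1$ and $A=(3^k+1)/2$ with $\gcd(k,n)=1$. As $A$ is even, $k$
is odd. This is (ii).

\medskip
\noindent{\it Case} (c), $p=2$. Write $u=2^k$, $\delta=\gcd(k,n)$ and
$r=2^\delta$. If $n/\delta$ is odd, then $u^\alpha+1$ is prime to $q-1$,
against Lemma~\ref{easy}. So $n/\delta$ is even and $\sigma=k/\delta$ is
odd. The automorphism $\varphi$ has order $\sigma$ and fixed field
$\Ff_{r^2}$.

Let $\mu_m$ denote the group of $m$th roots of unity. The norm from
$\Ff_{u^2}$ to $\Ff_{r^2}$ maps $\mu_{u+1}$ onto $\mu_{r+1}$. As $c$ runs
over the $r+1$ classes, the norm of $\zeta_c$ runs once over $\mu_{r+1}$. By
Galois descent, $j_c$ is the dimension of the eigenspace of the linear map
$g^\sigma$ for this norm. So (\ref{split}) and (\ref{gausseven}) give
\begin{equation}\label{unitary}
W_F(b)=\frac{(-r)^N}{r+1}\sum_{\zeta\in\mu_{r+1}}
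(-r)^{\dim\ker(g^\sigma-\zeta)} .
\end{equation}

Suppose that $(M,r)\neq(3,2)$, and put $m=(M-1)/2$. Then some
$h_0\in\GL_m(\Ff_{r^2})$ has no eigenvalue in $\mu_{r+1}$. Indeed, take a
suitable scalar if $r>2$, and a matrix with irreducible characteristic
polynomial if $m\geq2$. By the surjectivity of the Shintani norm \cite{sh},
there is a $\varphi$-semilinear map $g_0$ of $\Ff_{u^2}^m$ with $g_0^\sigma$
conjugate to $h_0$.

Decompose the Hermitian space as $\langle v_0\rangle\perp(Y\oplus Y')$, where
$v_0$ is a unit vector and $Y,Y'$ are dual totally isotropic subspaces of
dimension $m$. Let $g$ act on $Y$ as $g_0$, on $Y'$ by the contragredient
map, and on $v_0$ by $gv_0=\epsilon v_0$ with $\epsilon\in\mu_{u+1}$. By
Lemma~\ref{big}, we can choose $\epsilon$ so that $g$ lies in the required
coset. The eigenvalues of $g^\sigma$ on $Y'$ are those on $Y$ raised to the
power $-u$. So $g^\sigma$ has exactly one eigenvalue in $\mu_{r+1}$, and it
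is simple. Now (\ref{unitary}) gives $W_F(b)=0$, against (\ref{flat}).

Hence $M=3$ and $r=2$. As $A\neq1$, we get $B=1$ and $A=u^2-u+1$, with $n$
even and $\gcd(k,n)=1$. This is (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exc}]
By Theorem~\ref{main}, an exceptional exponent is on the list. Conversely,
each listed exponent gives bent functions for infinitely many $n$. This is
classical for quadratic exponents, and is proved in \cite{cm} and \cite{dd}
for the others.
\end{proof}

We now prepare the proof of Theorem~\ref{second}, and use its notation. In
particular $q=Q^2$. Put $L=\lceil\log_pe\rceil$. For $\tau\in\Zz/e\Zz$ with
$\tau\neq0$, let $E_\tau$ be the least positive residue of $\tau(q-1)/e$
modulo $q-1$, and let $e_0,\dots,e_{2k-1}$ be its $p$-ary digits. Since
$e\mid Q+1$, we have $QE_\tau\equiv-E_\tau$, so $e_{i+k}=p-1-e_i$. Put
\[
u_i=\min(e_i,\,p-1-e_i),\qquad U(\tau)=\sum_{i=0}^{k-1}u_i .
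\]
The following lemma is proved in Section~\ref{weights}.

\begin{lem}\label{wt}
Assume that $k>30L+6$.
\begin{enumerate}
\item[(i)] Suppose that $U(\tau)\geq(p-1)k/12$. After multiplying $\tau$ by
a suitable power of $p$, there is an integer $J_0$ such that each
$J=J_0+j$ with $0\leq j<e$ satisfies $0<J<(Q-1)/2$,
$0<E_\tau-(Q+1)J<q-1$, and
\[
w(J)<w\Bigl(J+\frac{Q-1}2\Bigr),\qquad
w(J)+w\bigl(E_\tau-(Q+1)J\bigr)<(p-1)k .
\]
\item[(ii)] If $e\geq3$ and $(p,e)\neq(3,4)$, then some $\tau$ with
$2\tau\neq0$ has $U(\tau)\geq(p-1)k/12$. If $e$ is even, then
$U(e/2)=(p-1)k/2$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $f(x)=\Tr_n(ax^d)$. For $x\neq0$, put $y=x^{s(Q-1)}$, which lies in the
group $\mu_e$ of $e$th roots of unity. Then
\[
f(x)=\Tr_k\bigl(x^{Q+1}c(y)\bigr),\qquad c(y)=ay+a^Qy^{-1}\in\Ff_Q .
\]
Suppose that $f$ is bent, so that $a\neq0$. Call $t\in\Zz/e\Zz$
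{\it degenerate} if
\[
\sum_{y\in\mu_e,\ c(y)=\gamma}y^{-t}=0\qquad\text{for all }\gamma\in\Ff_Q^*.
\]
Raising to the $p$th power shows that $t$ is degenerate if and only if $pt$
is. Define $\tau=\tau(t)$ by $E_\tau\equiv-s(Q-1)t\pmod{q-1}$. The map
$t\mapsto\tau$ is an automorphism of $\Zz/e\Zz$.

We claim that $t\neq0$ is degenerate whenever $U(\tau)\geq(p-1)k/12$.
Suppose not, and take $J_0$ from Lemma~\ref{wt}(i). Put
\[
C(J)=\sum_{y\in\mu_e}y^{-t}c(y)^J .
\]
This is a nontrivial linear combination of at most $e$ sequences $\gamma^J$
with distinct $\gamma\neq0$. By Vandermonde's determinant, $C(J)\neq0$ for
some $J=J_0+j$ with $0\leq j<e$. Let
\[
X=T^{E_\tau-(Q+1)J},\qquad Y=\sum_{x\neq0}X(x)\omega^{f(x)} .
\]
Then $X(x)=T(y)^{-t}\lambda(x^{Q+1})$, where $\lambda=T^{-J}$ on $\Ff_Q^*$.
As $X$ is nontrivial,
\[
\sum_{b\neq0}S_f(b)\overline{X}(b)=X(-1)\,g_{\Ff_q}(\overline X)\,Y .
\]
Lemma~\ref{easy} and Theorem~\ref{stick} therefore give
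\begin{equation}\label{lower}
w\bigl(E_\tau-(Q+1)J\bigr)+\nu(Y)\geq(p-1)k .
\end{equation}

We now compute $\nu(Y)$. Let $\eta$ be the quadratic character of $\Ff_Q^*$,
and fix $v\in\mu_{Q+1}$. As $x$ runs over the solutions of $x^{Q-1}=v$, the
norm $x^{Q+1}$ runs twice over the elements $\rho\in\Ff_Q^*$ with
$\eta(\rho)=T(v)^{(Q+1)/2}$. Hence
\[
Y=\sum_{v\in\mu_{Q+1}}T(v^s)^{-t}\sum_{\rho\in\Ff_Q^*}
\bigl(1+\eta(\rho)T(v)^{(Q+1)/2}\bigr)\lambda(\rho)\,
\psi_{\Ff_Q}\bigl(\rho\,c(v^s)\bigr).
\]
Both $\lambda$ and $\lambda\eta$ are nontrivial, so the terms with
$c(v^s)=0$ vanish. We obtain
\[
Y=g_{\Ff_Q}(\lambda)\,\frac{Q+1}e\sum_{y\in\mu_e}T(y)^{-t}T(c(y))^J
+g_{\Ff_Q}(\lambda\eta)\,Z,
\]
with $T(0)=0$ and $Z$ an algebraic integer. The sum over $y$ reduces to
$C(J)\neq0$ modulo $\mathfrak P$. So the first term has valuation $w(J)$,
while the second has valuation at least $w(J+(Q-1)/2)>w(J)$. Thus
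$\nu(Y)=w(J)$, and (\ref{lower}) contradicts Lemma~\ref{wt}(i). This proves
the claim.

It remains to find the degenerate $t$. Put $\theta=a^{Q-1}$. Then
$c(y)=c(y')$ if and only if $y'=y$ or $yy'=\theta$, and $c(y)=0$ if and only
if $y^2=-\theta$. Let $t$ be degenerate. Since $f\neq0$, some $y\in\mu_e$
has $c(y)\neq0$, and every such $y$ must have a partner $\theta/y\neq y$ in
$\mu_e$. It follows that $\theta$ is a nonsquare in $\mu_e$, so $e$ is even.
It also follows that
\begin{equation}\label{deg}
y^{2t}=-\theta^t\qquad\text{whenever }c(y)\neq0 .
\end{equation}

If $e=2$, then $t=1$ is degenerate by Lemma~\ref{wt}(ii) and the claim. So
$\theta=-1$ and $c$ vanishes on $\mu_2$, a contradiction.

Let $e\geq3$, and suppose that $t$ is degenerate with $2t\neq0$. Equation
(\ref{deg}) has at most $e/2$ solutions $y$, and $c$ has at most two zeros.
Hence $e=4$. But then $-\theta$ is a nonsquare in $\mu_4$, so $c$ has no
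zeros and (\ref{deg}) has four solutions, a contradiction. So no $t$ with
$2t\neq0$ is degenerate. Lemma~\ref{wt}(ii) and the claim now force
$(p,e)=(3,4)$. They also show that $t=2$ is degenerate, so $\theta$ has
order $4$.

Conversely, let $p=3$ and $e=4$. Then $k$ is odd. Replacing $d$ by $Qd$ and
$a$ by $a^Q$ if necessary, we may assume that $d\equiv Q+1+(q-1)/4$. If
$a^{Q-1}$ has order $4$, then $a=\pm\rho^2\xi^{(Q+1)/4}$ for some
$\rho\in\Ff_Q^*$ and some primitive element $\xi$ of $\Ff_q$. Since
$\rho^d=\rho^2$, the function $f$ is bent by \cite[Theorem 1.4]{hhkwx}.
\end{proof}

\section{The fourth moment}\label{moment}

\begin{proof}[Proof of Lemma~\ref{fourth}]
Twist $\cG$ by a constant so that its determinant has finite order. This
does not change the absolute values of its traces. By \cite[\S1.3]{deligne},
the identity component $G^0$ of $\Gg$ is semisimple, and $\Gg$ has finite
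index $m_0$ in the arithmetic monodromy group. The Frobenius elements at the
points of $\mathbb G_m(F)$, for $[F:\Ff_q]\equiv1\pmod{m_0}$, all lie in one
coset $C$ of $\Gg$. Let $V$ be the representation given by $\cG$, and let
$\chi$ be its character.

Put $\cA=(\cG\otimes\cG^\vee)^{\otimes2}$. Let $\mu$ be the trace of an
element of $C$ on the $\Gg$-invariants of $\cA$. That element acts there
with finite order, so $\mu$ is an algebraic integer.

Fix any isomorphism of $\overline{\mathbb Q}_\ell$ with $\Cc$, and let
$t(b)$ be the trace of $\cG$ at $b\in\Ff_q^*$. The Lefschetz formula and
Deligne's bound \cite{deligne} give
\begin{equation}\label{lef}
\Bigl|\sum_{b\in\Ff_q^*}|t(b)|^4-q\mu\Bigr|\leq h^1\sqrt q,\qquad
h^1=\dim H^1_c(\mathbb G_{m,\overline\Ff_q},\cA).
\end{equation}
The rank of $\cA$ is at most $16H^4$, and its total Swan conductor is at
most $16H^5$. By the Euler--Poincar\'e formula, $h^1\leq32H^5$.

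The identity $S_f(b)\overline{S_f(b)}=q$ is preserved by every field
automorphism. So (\ref{SW}) gives $|t(b)|=1$ if $A>0$, and
$\bigl||t(b)|^4-1\bigr|\leq5/\sqrt q$ if $A<0$, whichever isomorphism was
chosen. For $q>(3H)^{10}$ we conclude that
\[
|\mu-1|\leq(32H^5+6)/\sqrt q<1 .
\]

If $B=1$ and $A>0$, we sum over $\mathbb A^1$ instead. The geometrically
constant part of $\cA$ has no $H^1_c$. The remaining part has rank at most
$(A-1)^4$, has no invariants, and has slopes at most $A/(A-1)$. So
$h^1\leq(A-1)^3$, and $|\mu-1|<1$ as soon as $q>(A-1)^6$.

In either case all the conjugates of the algebraic integer $\mu-1$ have
absolute value less than $1$. Hence $\mu=1$.

Let $K$ be a maximal compact subgroup of the arithmetic monodromy group over
$\Cc$. The mean of $|\chi|^4$ over $C\cap K$ is $\mu=1$. The mean of
$|\chi|^2$ is also $1$, because $V$ is irreducible under $\Gg$. Therefore
$|\chi|=1$ on $C\cap K$. This set is Zariski dense in $C$, so
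\[
\chi(g)\chi(g^{-1})=1\qquad\text{for all }g\in C .
\]
Applied to Frobenius elements, this gives (\ref{flat}).

Finally, fix $g_0\in C$. The regular function $g\mapsto\chi(g_0g)$ has no
zero on the connected semisimple group $G^0$, so it is a nonzero constant.
Averaging over a compact form of $G^0$ shows that $V^{G^0}\neq0$. Since
$G^0$ is normal and $V$ is irreducible, $G^0$ acts trivially. Thus $\Gg$ is
finite.
\end{proof}

\section{The weight inequality}\label{weights}

\begin{proof}[Proof of Lemma~\ref{wt}]
(i) Multiplying $\tau$ by $p$ shifts the digits $e_i$ cyclically. It does
not change $U(\tau)$, because $u_{i+k}=u_i$. As $U(\tau)>0$, we may assume
that $u_L\geq1$. Put
\[
J_0=\sum_{L<i<k}u_ip^i,\qquad U'=\sum_{L<i<k}u_i .
\]
Every $u_i$ is at most $(p-1)/2$, and $k>30L+6$. Hence
\begin{equation}\label{margin}
U'\geq\frac{(p-1)k}{12}-\frac{(p-1)(L+1)}2>2(p-1)L .
\end{equation}

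Let $J=J_0+j$ with $0\leq j<e\leq p^L$. The digits of $J$ are $u_i$ in the
positions $i>L$, and $0$ in position $L$. So $0<J<(Q-1)/2$ and
\begin{equation}\label{wJ}
w(J)\leq U'+(p-1)L .
\end{equation}
When we add $(Q-1)/2$ to $J$, no carry leaves a position $i\geq L$. Thus
\[
w\Bigl(J+\frac{Q-1}2\Bigr)\geq U'+\frac{(p-1)(k-L-1)}2>w(J).
\]

To form $E_\tau-(Q+1)J$, we subtract $J$ from each of the two blocks of $k$
digits of $E_\tau$. In both blocks the digit in position $L$ is at least
$1$, so it absorbs any borrow from below. Each digit in a position $i>L$ is
at least $u_i$, and it drops by exactly $u_i$. The result is positive: the
two blocks have sum $Q-1$, so they cannot both equal $J$. Corresponding
digits of the two blocks add up to $p-1$, and the lowest $L$ digits of each
block contribute at most $(p-1)L$. Therefore
\[
w\bigl(E_\tau-(Q+1)J\bigr)\leq(p-1)(k-L)-2U'+2(p-1)L .
\]
Adding (\ref{wJ}) and using (\ref{margin}), we obtain
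\[
w(J)+w\bigl(E_\tau-(Q+1)J\bigr)\leq(p-1)k+2(p-1)L-U'<(p-1)k .
\]

(ii) All the digits of $E_{e/2}$ are $(p-1)/2$, which gives the last
statement. For the first, let $\Omega$ be the set of $\tau\in\Zz/e\Zz$ with
$2\tau\neq0$. Each digit of $E_\tau$ has the form
$\lfloor p\{p^m\tau/e\}\rfloor$ for some $m\geq0$, and multiplication by $p$
permutes $\Omega$. So the mean of $U(\tau)$ over $\Omega$ is $k$ times the
mean of
\[
u(\tau)=\min\bigl(\lfloor p\tau/e\rfloor,\lfloor p(e-\tau)/e\rfloor\bigr),
\qquad 0<\tau<e,\quad 2\tau\neq e .
\]
It suffices to show that the latter mean is at least $(p-1)/12$.

Let $p\geq5$. Checking the four residues of $e$ modulo $4$ shows that at
least half of the elements of $\Omega$ lie in $[e/4,3e/4]$. For these,
$u(\tau)\geq\lfloor p/4\rfloor\geq(p-1)/6$.

Let $p=3$, so that $e\geq5$ and $3\nmid e$. Then $u(\tau)=1$ for
$e/3<\tau<2e/3$. For odd $e$, this interval contains at least
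$e/3-1\geq|\Omega|/6$ elements of $\Omega$. For even $e\geq10$, it contains
at least $e/3-2\geq|\Omega|/6$ of them. For $e=8$ it contains two of the
six. So the mean is at least $1/6=(p-1)/12$.
\end{proof}

\end{document}
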